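# A short forward–backward proof of the Flandoli–Luo theorem on white noise solutions of the stochastic 2D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Luo constructed solutions of the 2D Euler equations with transport noise whose laws have densities with respect to white noise. They also proved a Fokker–Planck equation and a gradient estimate for these densities. We give a short proof of all three statements under weaker hypotheses. We construct one solution with white noise marginals whose driving noise is Brownian in both directions of time. Other initial laws are obtained by reweighting, and the gradient estimate follows from the Itô isometry for the backward integral.

## 1. The theorem

Fix $T>0$ and let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Let $\mu$ be the law of white noise on the Polish space $E=\bigcap_{\delta>0}H^{-1-\delta}(\mathbb T^2)$. Thus the variables $\ell_\phi(\omega)=\langle\omega,\phi\rangle$, $\phi\in C^\infty(\mathbb T^2)$, are centred Gaussian with variance $\|\phi\|^2$. We write $\|\cdot\|$ for $L^2$ norms on tori, and $\|\cdot\|_p$ for $L^p$ norms of random variables.

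Let $\sigma_1,\sigma_2,\dots$ be smooth divergence-free vector fields, and put $A_j\phi=\sigma_j\cdot\nabla\phi$. The equation is
$$
d\omega+(K*\omega)\cdot\nabla\omega\,dt+\sum_j\sigma_j\cdot\nabla\omega\circ dW^j=0 .
$$
Here $K$ is the Biot–Savart kernel, the kernel of $\nabla^\perp\Delta^{-1}$. It is odd and satisfies $|K(x)|\le C/|x|$.

**The nonlinear term** is defined as in [F, FL1]. Put
$$
H_\phi(x,y)=\tfrac12K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)),\qquad\text{so that}\quad |H_\phi|\le C\|\phi\|_{C^2}.
$$
If $h$ is a smooth symmetric kernel whose trace $\int h(x,x)\,dx$ vanishes, Wick's formula gives, under $\mu$,
$$
\|\langle\omega\otimes\omega,h\rangle\|_2^2=2\|h\|^2. \tag{1}
$$
One defines $B_\phi(\omega)=\langle\omega\otimes\omega,H_\phi\rangle$ as the $L^2(\mu)$-limit of $\langle\omega\otimes\omega,h_n\rangle$, for any such kernels with $h_n\to H_\phi$ in $L^2$.

**Test functions.** Let $\mathcal C$ be the linear span of the functions $\alpha(t)g(\ell_{\phi_1},\dots,\ell_{\phi_n})$, where $\alpha\in C^1[0,T]$ and $g$ is smooth with all derivatives of polynomial growth. This space is dense in $L^2(dt\otimes\mu)$. For $F=f(t,\ell_{\phi_1},\dots,\ell_{\phi_n})\in\mathcal C$, set
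$$
\mathcal BF=\sum_{a=1}^n\partial_af\;B_{\phi_a},\qquad V_jF=\sum_{a=1}^n\partial_af\;\ell_{A_j\phi_a}\in\mathcal C. \tag{2}
$$
In the notation of [FL1], $\mathcal C=\mathcal{FC}_{P,T}$, $\mathcal BF=\langle b(\omega),D_\omega F\rangle$ and $V_jF=-\langle\sigma_j\cdot\nabla\omega,D_\omega F\rangle$.

**Theorem.** *Assume*
$$
\sum_j\|\sigma_j\|^2<\infty, \tag{H}
$$
*and let $\rho_0\in L^2(\mu)$ be a probability density. There is a filtered probability space carrying independent Brownian motions $W^j$ and an adapted process $\omega$ with paths in $C([0,T];E)$, with the following properties.*

*For every $t\in[0,T]$ the law of $\omega_t$ is $\rho_t\mu$, where $\rho\ge0$ is jointly measurable and starts from $\rho_0$. If $\rho_0$ is bounded, then $\rho\le\|\rho_0\|_\infty$. Moreover:*

**(a) Euler equation.** *For every $\phi\in C^\infty(\mathbb T^2)$, almost surely for all $t$,*
$$
\langle\omega_t-\omega_0,\phi\rangle=\int_0^tB_\phi(\omega_s)\,ds+\sum_j\int_0^t\langle\omega_s,A_j\phi\rangle\,dW^j_s+\frac12\sum_j\int_0^t\langle\omega_s,A_j^2\phi\rangle\,ds .
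$$
*Both series converge in probability, uniformly in $t$.*

**(b) Fokker–Planck equation.** *For every $F\in\mathcal C$ with $F(T,\cdot)=0$,*
$$
\int F(0,\cdot)\rho_0\,d\mu+\int_0^T\!\!\int\rho_t\,(\partial_t+\mathcal B)F\,d\mu\,dt+\frac12\sum_j\int_0^T\!\!\int\rho_t\,V_j^2F\,d\mu\,dt=0 .
$$
*The series converges absolutely.*

**(c) Gradient estimate.** *There are $\Gamma_j\in L^2(dt\otimes\mu)$ such that*
$$
\int_0^T\!\!\int\Gamma_jF\,d\mu\,dt=\int_0^T\!\!\int\rho_t\,V_jF\,d\mu\,dt\qquad(F\in\mathcal C), \tag{3}
$$
*and, for every $t\in[0,T]$,*
$$
\|\rho_t\|_2^2+\sum_j\int_0^t\|\Gamma_j(s,\cdot)\|_2^2\,ds\le\|\rho_0\|_2^2. \tag{4}
$$

Identity (3) is the definition in [FL1] of the distributional derivative $\Gamma_j=\langle\sigma_j\cdot\nabla\omega,D_\omega\rho_t\rangle$.

## 2. Earlier proofs and what is new

The main result of Flandoli and Luo [FL1, Theorems 1.3 and 1.4] is the theorem above under the stronger hypotheses
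$$
\rho_0\in C_b(E),\qquad \sum_j\|\sigma_j\|_\infty^2<\infty,\qquad\sum_j\|\sigma_j\cdot\nabla\sigma_j\|_\infty<\infty,
$$
with the weaker bound $\sum_j\int_0^T\|\Gamma_j\|_2^2\,dt\le\|\rho_0\|_\infty^2$ in place of (4).

Their existence proof uses non-collision of stochastic point vortices, a central limit theorem for vortices, and Simon's compactness theorem. Their gradient estimate is proved for a smooth parabolic equation and then carried through three limits: in the initial density, in the kernel, and in the number of vortices.

The closest later results that I know of are the following.

- Flandoli and Luo [FL2] gave the simplest earlier proof of the gradient estimate. It uses the Galerkin scheme, which goes back to Albeverio and Cruzeiro [AC], and allows $\rho_0\in L^2(\mu)$. They approximate $\rho_0$, solve finite-dimensional Kolmogorov equations, prove an energy identity, and take weak limits of the densities and their derivatives. They treat a specific trigonometric noise and construct the density only, not the process.
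- Luo and Zhu [LZ] extended the vortex construction to the modified SQG equations.
- Flandoli, Grotto and Luo [FGL] constructed both the density and the process by Galerkin approximation, for additive noise with friction.

What is new here is the proof, together with the weakening of the noise hypotheses to (H). We also use the Galerkin scheme, but two parts of the earlier arguments disappear.

1. **There are no approximate densities.** We solve no parabolic equation and pass no gradient bound to a limit. The datum $\rho_0$ first appears after the construction is complete.
2. **The Itô correction needs no separate estimate.** It is the difference of a backward and a forward Itô integral. The same identity gives the gradient estimate by Cauchy–Schwarz.

The underlying devices are classical. Forward–backward decompositions and their use for tightness are due to Lyons and Zheng [LyZ]. They are central to the theory of energy solutions [GJ], and reversed vortex systems appear in [LZ]. For covariation as backward minus forward integral, see [FPS]. The idea that time reversal yields weak differentiability of densities goes back at least to Föllmer [Fö].

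We use no lemma from the papers on fluid equations. Besides basic Itô calculus, Kolmogorov's continuity criterion, and the theorems of Prokhorov and Skorokhod, we need two textbook facts.

- **Gaussian moments** [J, Theorem 5.10]. If $P$ is a polynomial of degree at most two in jointly Gaussian variables, or an $L^2$-limit of such polynomials, then $\|P\|_p\le C_p\|P\|_2$ for $2\le p<\infty$.
- **Liouville's theorem** [K, Chapter 4]. A Stratonovich equation in $\mathbb R^d$, given by finitely many smooth, compactly supported, divergence-free vector fields, generates a flow of diffeomorphisms that almost surely preserves Lebesgue measure.

## 3. Two-sided pairs

Let $(\omega,W)$ be a random element of $C([0,T];E\times\mathbb R^{\mathbb N})$. Call it a **two-sided pair** if:

- each $\omega_t$ has law $\mu$, and the $W^j$ are independent standard Brownian motions;
- for $s<t$, the increment $W_t-W_s$ is independent of the past $\mathcal F_s^+=\sigma(\omega_r,W_r:r\le s)$;
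- for $s<t$, the increment $W_t-W_s$ is independent of the future $\mathcal F^-_t=\sigma(\omega_r,W_r-W_t:r\ge t)$.

Then $W$ is Brownian for $(\mathcal F^+_t)$, and $\widehat W_r=W_T-W_{T-r}$ is Brownian for $(\mathcal F^-_{T-r})$. So for $g\in L^2(dt\otimes\mu)$ we have two ordinary Itô integrals:
$$
I^{+,j}_t(g)=\int_0^tg(s,\omega_s)\,dW^j_s,\qquad I^{-,j}_t(g)=\int_{T-t}^Tg(T-r,\omega_{T-r})\,d\widehat W^j_r .
$$
If $g$ is continuous, they are respectively the limits in probability of the left and right Riemann sums over partitions of $[0,t]$,
$$
\sum_ig(t_i,\omega_{t_i})\,(W^j_{t_{i+1}}-W^j_{t_i}),\qquad\sum_ig(t_{i+1},\omega_{t_{i+1}})\,(W^j_{t_{i+1}}-W^j_{t_i}). \tag{5}
$$

For $G=(G_j)$ in the Hilbert space $\mathcal H=L^2(dt\otimes\mu;\ell^2)$, put $I_t^\pm(G)=\sum_jI^{\pm,j}_t(G_j)$. The Itô isometry and the martingale property give
$$
\|I^\pm_t(G)\|_2=\|1_{[0,t]}G\|_{\mathcal H},\qquad \mathbb E[I^+_t(G)\mid\omega_0]=0,\qquad\mathbb E[I^-_t(G)\mid\omega_t]=0. \tag{6}
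$$
For $p\ge2$, the Burkholder–Davis–Gundy and Minkowski inequalities give
$$
\Big\|\sup_{s\le r\le t}|I^\pm_r(G)-I^\pm_s(G)|\Big\|_p^2\le C_p\int_s^t\sum_j\|G_j(r,\cdot)\|_p^2\,dr. \tag{7}
$$

For $F\in\mathcal C$, Hölder's inequality and Gaussian moments show that $\mathcal BF\in L^2(dt\otimes\mu)$ and $\|V_jF(t,\cdot)\|_2\le C_F\|\sigma_j\|$. Thus (H) implies $VF:=(V_jF)_j\in\mathcal H$.

**Proposition.** *Under* (H) *there is a two-sided pair such that, for every $F\in\mathcal C$ and every $j$, almost surely for all $t$,*
$$
F(t,\omega_t)-F(0,\omega_0)=\int_0^t(\partial_s+\mathcal B)F(s,\omega_s)\,ds+\tfrac12(I^+_t+I^-_t)(VF), \tag{8}
$$
$$
(I^{-,j}_t-I^{+,j}_t)(F)=\int_0^tV_jF(s,\omega_s)\,ds. \tag{9}
$$

We first deduce the theorem. The proposition is proved in Section 5.

## 4. Proof of the theorem

Take the pair from the proposition, defined under a probability $\mathbb P$ with expectation $\mathbb E$.

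**Reweighting.** Put $Z=\rho_0(\omega_0)\in L^2(\mathbb P)$. Our solution is the same pair $(\omega,W)$, with the filtration $(\mathcal F_t^+)$, under the probability $\mathbb Q=Z\,\mathbb P$.

Since $Z$ is $\mathcal F_0^+$-measurable, the $W^j$ remain independent Brownian motions for this filtration. Since $\mathbb Q\ll\mathbb P$, almost sure identities, limits in probability and forward Itô integrals carry over to $\mathbb Q$.

Under $\mathbb Q$, the law of $\omega_t$ is $\rho_t\mu$, where
$$
\rho_t(\omega_t)=\mathbb E[Z\mid\omega_t]. \tag{10}
$$
To choose a jointly measurable version, take increasing finite partitions $\mathcal P_n$ generating the Borel sets of $E$. For $t>0$ put
$$
\rho_t=\limsup_n\sum_{A\in\mathcal P_n,\ \mu(A)>0}\frac{\mathbb Q(\omega_t\in A)}{\mu(A)}\,1_A,
$$
replacing infinite values by $0$. By martingale convergence this is a version of the density for every $t$. It is bounded by $\|\rho_0\|_\infty$ when $\rho_0$ is bounded.

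**Proof of (c).** Let $f=(f_j)$, with all $f_j\in\mathcal C$ and only finitely many nonzero. Such $f$ are dense in $\mathcal H$. Using (9) and (10), and then (6),
$$
\sum_j\int_0^t\!\!\int\rho_s\,V_jf_j\,d\mu\,ds=\mathbb E\big[Z\,(I^-_t-I^+_t)(f)\big]=\mathbb E\big[(Z-\rho_t(\omega_t))\,I^-_t(f)\big].
$$
By (10), $\|Z-\rho_t(\omega_t)\|_2^2=\|\rho_0\|_2^2-\|\rho_t\|_2^2$. Cauchy–Schwarz and the isometry therefore give
$$
\Big|\sum_j\int_0^t\!\!\int\rho_s\,V_jf_j\,d\mu\,ds\Big|\le\big(\|\rho_0\|_2^2-\|\rho_t\|_2^2\big)^{1/2}\,\|f\|_{\mathcal H}. \tag{11}
$$
Let $\Gamma\in\mathcal H$ be the Riesz representative of the bounded functional $G\mapsto\mathbb E[Z\,(I^-_T-I_T^+)(G)]$. The sum in (11) equals $\langle\Gamma,1_{[0,t]}f\rangle_{\mathcal H}$. Taking $t=T$ gives (3). Taking the supremum in (11) over $\|f\|_{\mathcal H}\le1$ gives (4).

**Proof of (a) and (b).** In (8), write $\frac12(I^++I^-)=I^++\frac12(I^--I^+)$, and apply (9) to each $V_jF$. This yields
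$$
F(t,\omega_t)-F(0,\omega_0)=\int_0^t(\partial_s+\mathcal B)F(s,\omega_s)\,ds+\sum_jI^{+,j}_t(V_jF)+\frac12\sum_j\int_0^tV_j^2F(s,\omega_s)\,ds .
$$
The two series are those defining $I_t^+(VF)$ and $(I_t^--I_t^+)(VF)$. By (7), they converge in $L^2(\mathbb P;C[0,T])$.

The choice $F=\ell_\phi$ gives (a). For (b), take $t=T$, multiply by $Z$ and take expectations, using (6) and (10). The series in (b) converges absolutely: by (3) its terms are $\iint\Gamma_j\,V_jF\,d\mu\,dt$, and $\Gamma,VF\in\mathcal H$. ∎

## 5. Proof of the proposition

### Step 1. Truncated coefficients

Let $(e_k)_{k\in\mathbb Z^2}$ be the real trigonometric orthonormal basis: $e_0=1$, and otherwise $e_k$ is $\sqrt2\cos(2\pi k\cdot x)$ or $\sqrt2\sin(2\pi k\cdot x)$. Let $\Pi_N$ be the Fourier projection onto $E_N=\operatorname{span}\{e_k:|k|\le N\}$.

For smooth functions, put $\tau(f,g,h)=\int f\,(K*g)\cdot\nabla h\,dx$. Then
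$$
\tau(f,g,h)=-\tau(h,g,f),\qquad\tau(f,e_k,e_k)=0,\qquad\tau(f,f,\phi)=\langle f\otimes f,H_\phi\rangle. \tag{12}
$$
The first identity holds because $K*g$ is divergence free. The second holds because $K*e_k$ is perpendicular to $k$, while $\nabla e_k$ is parallel to $k$. The third holds because $K$ is odd.

Define a vector field $b^N$ on $E_N$, and operators $A_j^N$, by
$$
\langle b^N(v),\phi\rangle=\tau(v,v,\Pi_N\phi),\qquad A^N_j=1_{\{j\le N\}}\,\Pi_NA_j\Pi_N .
$$
*These vector fields on $E_N$ are tangent to spheres and divergence free.* For $A_j^N$ this follows from skew-symmetry. For $b^N$, (12) gives $\langle b^N(v),v\rangle=\tau(v,v,v)=0$ and
$$
\operatorname{div}b^N(v)=\sum_{|k|\le N}\big[\tau(e_k,v,e_k)+\tau(v,e_k,e_k)\big]=0 .
$$

Next put $B^N_\phi(\omega)=\langle b^N(\Pi_N\omega),\phi\rangle$. By (12),
$$
B^N_\phi(\omega)=\langle\omega\otimes\omega,h_N\rangle,\qquad h_N=(\Pi_N\otimes\Pi_N)H_{\Pi_N\phi}.
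$$
The kernel $h_N$ is smooth and symmetric, with trace $\sum_{|k|\le N}\tau(e_k,e_k,\Pi_N\phi)=0$. Since $\Pi_N\phi\to\phi$ in $C^2$, we have $h_N\to H_\phi$ in $L^2$. Hence $B^N_\phi\to B_\phi$ in $L^2(\mu)$ by the definition of $B_\phi$, and in $L^4(\mu)$ by Gaussian moments.

Also $\sum_j\|A^N_j\phi-A_j\phi\|^2\to0$, because each term tends to zero and is at most $C_\phi\|\sigma_j\|^2$.

Define $\mathcal B^N$ and $V_j^N$ by (2), with $B_\phi^N$ and $A_j^N$ in place of $B_\phi$ and $A_j$. Hölder's inequality and Gaussian moments now give, for every $F\in\mathcal C$,
$$
\mathcal B^NF\to\mathcal BF\ \text{ in }L^2(dt\otimes\mu),\qquad V^NF\to VF\ \text{ in }\mathcal H. \tag{13}
$$

### Step 2. The approximations are two-sided

Let $W$ be a sequence of independent Brownian motions. On $E_N$ consider
$$
dX=b^N(X)\,dt-\sum_{j\le N}A^N_jX\circ dW^j .
$$
Solutions conserve $\|X\|$, so they are global. Multiplying the fields by a smooth radial cutoff keeps them tangent to spheres and divergence free. It does not change solutions in a ball where the cutoff equals one. Thus Liouville's theorem applies on every ball. Almost surely, the flow $\Phi_t$ preserves both the norm and Lebesgue measure, and hence the standard Gaussian measure on $E_N$.

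Take $\xi\sim\mu$ independent of $W$, and let only its low modes move:
$$
\omega^N_t=\Phi_t(\Pi_N\xi)+(1-\Pi_N)\xi .
$$
Conditionally on $W$, the law of $\omega^N_t$ is $\mu$. So, for each fixed $t$, **$\omega^N_t$ has law $\mu$ and is independent of the whole path $W$.** In particular, the three objects
$$
(W_r)_{r\le t},\qquad\omega_t^N,\qquad(W_r-W_t)_{r\ge t}
$$
are mutually independent. By pathwise uniqueness, $(\omega^N_r)_{r\ge t}$ is a measurable function of the last two. Hence increments of $W$ before $t$ are independent of $\mathcal F_t^-$. Increments after $s$ are independent of $\mathcal F_s^+$, which is generated by $\xi$ and $(W_r)_{r\le s}$. Therefore $(\omega^N,W)$ is a two-sided pair.

For every smooth $\phi$,
$$
d\langle\omega^N_t,\phi\rangle=B^N_\phi(\omega^N_t)\,dt+\sum_{j\le N}\langle\omega^N_t,A^N_j\phi\rangle\circ dW^j_t .
$$
For $F\in\mathcal C$ and $Y_t=F(t,\omega^N_t)$, the finite-dimensional chain rule gives
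$$
dY=(\partial_t+\mathcal B^N)F\,dt+\sum_{j\le N}V^N_jF\circ dW^j,\qquad d[Y,W^j]=V_j^NF\,dt .
$$
A Stratonovich integral is the limit of the mean of the two sums in (5). A covariation is the limit of the right sum minus the left sum. Hence $(\omega^N,W)$ satisfies (8) and (9), with $\mathcal B^N,V^N$ in place of $\mathcal B,V$.

### Step 3. Tightness

All constants below are independent of $N$. Let $\langle k\rangle=(1+|k|^2)^{1/2}$ and $p\ge2$. By (1), (H) and Gaussian moments,
$$
\|B^N_{e_k}\|_p\le C_p\langle k\rangle^2,\qquad\sum_j\|\ell_{A^N_je_k}\|_p^2\le C_p\langle k\rangle^2 .
$$
Apply the truncated identity (8) to $F=\ell_{e_k}$ and use (7). Since each $\langle\omega_t^N,e_k\rangle$ is also standard Gaussian, we get
$$
\|\langle\omega^N_t-\omega^N_s,e_k\rangle\|_p\le C_p\min\{1,\langle k\rangle^2|t-s|^{1/2}\}.
$$
Let $0<\delta\le1$. The bound $\min\{1,a\}^2\le a^{\delta/2}$ and Minkowski's inequality give
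$$
\Big\|\,\|\omega^N_t-\omega^N_s\|_{H^{-1-\delta}}\Big\|_p^2\le C_p\sum_k\langle k\rangle^{-2-2\delta}\langle k\rangle^{\delta}|t-s|^{\delta/4}\le C_{p,\delta}|t-s|^{\delta/4}.
$$
Choose $p>16/\delta$. Kolmogorov's criterion [RY, Theorem I.2.1], together with $\omega^N_0\sim\mu$, yields
$$
\sup_N\mathbb E\,\|\omega^N\|_{(\delta)}<\infty,
$$
where $\|\cdot\|_{(\delta)}$ is the norm of the Hölder space $C^{\delta/16}([0,T];H^{-1-\delta})$.

For any finite constants $R_m$, the set $\{w:\|w\|_{(1/m)}\le R_m\text{ for all }m\ge1\}$ is relatively compact in $C([0,T];E)$. This follows from the compact embeddings $H^{-1-1/(m+1)}\subset H^{-1-1/m}$, Arzelà–Ascoli and a diagonal argument. By Markov's inequality, we can choose the $R_m$ so that this set has probability arbitrarily close to one, uniformly in $N$. The law of $W$ is fixed, so the pairs $(\omega^N,W)$ are tight.

### Step 4. The limit

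By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies $(\omega^N,W^N)$ of these pairs that converge almost surely in $C([0,T];E\times\mathbb R^{\mathbb N})$ to some $(\omega,W)$.

The properties established in Step 2 depend only on the law of the pair, so the copies have them. The limit is a two-sided pair, because marginal laws and independence of finite families of random elements are preserved by weak limits.

Write $I^\pm_{N,t}$ for the integrals of the $N$th pair.

**Claim.** *If $g^N\to g$ in $L^2(dt\otimes\mu)$ and $G^N\to G$ in $\mathcal H$, then for each $t$*
$$
\int_0^tg^N(s,\omega^N_s)\,ds\to\int_0^tg(s,\omega_s)\,ds,\qquad I^\pm_{N,t}(G^N)\to I^\pm_t(G)\qquad\text{in }L^2(\mathbb P).
$$

*Proof.* All marginals equal $\mu$, so these linear maps into $L^2(\mathbb P)$ have norms at most $\sqrt T$ and $1$, respectively. By density and linearity, we may assume that $g^N=g$ is bounded and continuous, and that $G^N=G$ has $g$ as its only nonzero component. The first convergence then follows by dominated convergence.

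For the second, divide $[0,t]$ into $m$ equal intervals. Let $S_{N,m}$ and $S_m$ be the sums (5) for the $N$th pair and for the limit, using left endpoints for $I^+$ and right endpoints for $I^-$. For fixed $m$, $S_{N,m}\to S_m$ almost surely. The convergence also holds in $L^2$, since the sums are bounded in $L^4$.

Let $s_m$ be the chosen endpoint of the interval containing $s$. The Itô isometry and dominated convergence give
$$
\|I^\pm_{N,t}(G)-S_{N,m}\|_2^2=\mathbb E\int_0^t|g(s,\omega^N_s)-g(s_m,\omega^N_{s_m})|^2\,ds\ \xrightarrow[N\to\infty]{}\ \varepsilon_m^2,
$$
where
$$
\varepsilon_m^2=\mathbb E\int_0^t|g(s,\omega_s)-g(s_m,\omega_{s_m})|^2\,ds=\|I^\pm_t(G)-S_m\|_2^2 .
$$
Thus $\limsup_N\|I^\pm_{N,t}(G)-I^\pm_t(G)\|_2\le2\varepsilon_m$. By continuity of paths, $\varepsilon_m\to0$. This proves the claim.

By the claim and (13), every term in the truncated identities (8) and (9) converges in probability to the corresponding term for $(\omega,W)$. So (8) and (9) hold almost surely for each fixed $t$. Both sides are continuous in $t$, so they hold almost surely for all $t$. This proves the proposition, and with it the theorem. ∎
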